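\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tz}{\widetilde{\zeta}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complex Dimensions of Conformal Fractals]{Complex Dimensions of Kleinian Limit Sets and Julia Sets: Resonances, Curvature Distributions and Fractal Tube Formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

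\begin{abstract}
We prove that the tube and distance zeta functions of the limit set of a convex cocompact Kleinian group acting on $\R^N$ are meromorphic on all of $\C$. Apart from an explicit set of real numbers, the complex dimensions are resonances of the Laplacian of the associated hyperbolic manifold. For every geometrically finite group with bounded limit set, we obtain a pointwise fractal tube formula whose terms are indexed by the eigenvalues of that Laplacian and whose error is $O(t^{N/2}\log^{3/2}t^{-1})$. The exponent $N/2$ is in general optimal. We also show that a completed local tube zeta function of an arbitrary compact set is covariant under M\"obius maps. This yields the meromorphic continuation to $\C$ for every set which is self-similar under M\"obius maps, and to a half-plane containing the whole critical strip for every hyperbolic Julia set. It also identifies the local coefficients of the tube formula as conformal densities of complex dimension. A tube formula with a power-saving error term follows for hyperbolic Julia sets which do not lie in a circle or a line.
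\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to locate the complex dimensions of two classical families of nonlinear fractals, the limit sets of Kleinian groups and the hyperbolic Julia sets, and to establish their tube formulas.

Let $A\subset\R^N$ be compact, and let $A_t$ be its open $t$-neighborhood. The \emph{complex dimensions} of $A$ are the poles of the \emph{tube zeta function} $\tz_A(s)=\int_0^\delta t^{s-N-1}|A_t|\di t$. Extending the theory of fractal strings \cite{LvF}, Lapidus, Radunovi\'c and \v Zubrini\'c \cite{LRZ1,LRZ2} proved \emph{fractal tube formulas} of the form
\begin{equation}\label{eq:lrz}
|A_t|=\sum_{\omega}\res\big(t^{N-s}\tz_A(s),\omega\big)+\text{error}.
\end{equation}
Their hypothesis is that $\tz_A$ has a meromorphic continuation of polynomial growth beyond the critical line. For $N\ge2$, this has been checked for fractal sprays, for a number of explicit sets, and for certain self-similar sets; see \cite{LRZ2,Hof}. The case of Julia sets and of Kleinian limit sets is among the open problems of \cite[Section~6.2]{LRZ1}. The search for local tube formulas, and for a geometric meaning of their coefficients, is left open in the introduction of \cite{LRZ2}. The difficulty is that the distance to $A$ is only a Lipschitz function and is distorted by nonlinear maps, so that the usual renewal equation holds only to leading order.

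We prove three main results. In their description, $D$ denotes the upper Minkowski dimension of the set under consideration.

\smallskip
$(i)$ Let $\Lambda\subset\R^N$ be the limit set of a geometrically finite Kleinian group $\Gamma$. Let $s_j(N-s_j)$, with $s_j>N/2$, be the eigenvalues below $N^2/4$ of the Laplacian of $X=\Gamma\backslash\Hy^{N+1}$. Then, pointwise,
\begin{equation}\label{eq:intro}
|\Lambda_t|=\sum_j c_j\,t^{N-s_j}+O\big(t^{N/2}\log^{3/2}t^{-1}\big)\quad\text{as }t\to0^+.
\end{equation}
There are no nonreal complex dimensions with real part larger than $N/2$. If $\Gamma$ is convex cocompact, then $\tz_\Lambda$ is meromorphic on $\C$, and every nonreal complex dimension is a resonance of $X$. (See Theorems \ref{thm:res} and \ref{thm:tube}.) Formula \eqref{eq:intro} involves no smoothing. Its error term has the quality which the Riemann hypothesis would give in the prime number theorem.

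\smallskip
$(ii)$ If $A$ is locally invariant under expanding M\"obius maps, then $\tz_A$ is meromorphic on $\C$. For general conformal maps of the plane, it is meromorphic on $\{\re s>D-2\}$. Each complex dimension $\omega$ outside an explicit real set carries a distribution $\kappa_\omega$ on $A$, which transforms under local symmetries of $A$ like a measure of dimension $\omega$. (See Theorem \ref{thm:mero}.)

\smallskip
$(iii)$ If $J$ is a hyperbolic Julia set which does not lie in a circle or a line, then $|J_t|=c\,t^{2-D}+O(t^{2-D+\eta})$ for some $c,\eta>0$. A local version also holds. (See Theorem \ref{thm:julia}.)

\smallskip
The starting point is that $x\in A_t$ if and only if the ball $B(x,t)$ meets $A$. Hence $\tz_A(s)$ is the integral of $t^s$ over the balls which meet $A$, with respect to the measure $t^{-N-1}\di x\di t$. Both this measure and the condition of meeting $A$ are exactly M\"obius invariant, and the radius of the image of a ball depends smoothly on the ball. Thus the roughness of $A$ is confined to an invariant factor which never has to be differentiated. For a limit set, the same observation expresses $\tz_\Lambda$ as the integral of a bounded automorphic function against an Eisenstein series.

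The distributions $\kappa_\omega$ play the part of the curvature measures in Federer's local Steiner formula \cite{Fed}. For example, the unit sphere of $\R^3$ has tube function $8\pi t+\frac{8\pi}{3}t^3$. In this case our construction gives
\[
\kappa_2(u)=2\int_{S^2}u,\qquad \kappa_0(u)=\frac23\int_{S^2}(u-\partial_ru-\partial_r^2u),
\]
and $\kappa_0(1)=8\pi/3$ is the total curvature term.

We next describe the closest earlier work. Leading-order asymptotics for conformal fractals go back to Lalley's renewal theorems \cite{Lal}; for Minkowski contents, see Kesseb\"ohmer and Kombrink \cite{KeKom} and Bohl \cite{Boh}. On the real line, $\tz_A$ reduces to a sum over the gaps of $A$, to which transfer operators, and estimates such as those of Naud \cite{Nau}, apply directly. For sphere packings it similarly reduces to a sum over radii, and the corresponding counting functions were studied by spectral methods by Lee and Oh \cite{LeeOh} and by Kontorovich and Lutsko \cite{KonLut}. A general limit set admits no such reduction.

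Several of our tools are classical. These include the invariant geometry of the space of spheres (see, e.g., \cite{LanOH}), the formal eigenfunctions of scattering theory \cite{GrZw}, and transfer operators on smooth functions \cite{Rue2}. The continuation of Poincar\'e series by means of the resolvent is due to Patterson \cite{Pat} (see also \cite{BuOl}), and the use of Eisenstein series for horospherical averages goes back to Zagier \cite{Zag}. Result $(iii)$ relies on an estimate of Oh and Winter \cite{OhWi}.

We do not claim that every resonance is a complex dimension, since individual residues may vanish. Example \ref{ex:nonreal} shows that nonreal complex dimensions of limit sets do occur. We do not know whether they occur for every limit set which is not a sphere.

Section \ref{sec:pre} collects the definitions and the known results that we use. Section \ref{sec:cov} establishes the covariance property, from which $(ii)$ is derived in Section \ref{sec:mero}. Section \ref{sec:klein} is devoted to $(i)$ and to its version for relative fractal drums. Section \ref{sec:ex} contains $(iii)$ and several examples.

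\section{Preliminaries}\label{sec:pre}

Throughout, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, $s=\sigma+i\tau$ and $\lambda=s(N-s)$. Balls are open, and $\Delta$ is the Euclidean Laplacian.

Let $A\subset\R^N$ be compact and nonempty, and fix $\delta>0$. The \emph{local tube zeta function} of $A$ is
\[
\tz_A(s;u):=\int_0^\delta t^{s-N-1}\int_{A_t}u(x)\di x\di t,\qquad u\in C_c(\R^N).
\]
Changing $\delta$ adds an entire function, and $\tz_A(s;u)=\tz_A(s)$ if $u=1$ on $A_\delta$. We recall from \cite[Section~2]{LRZ2} that $D:=\overline{\dim}_BA$ is the abscissa of convergence of $\tz_A$. The distance zeta function $\zeta_A(s)=\int_{A_\delta\setminus A}d(x,A)^{s-N}\di x$ also converges for $\sigma>D$, and
\[
\zeta_A(s)=\delta^{s-N}|A_\delta|+(N-s)\tz_A(s).
\]
Thus the two functions continue to the same domains, and they have the same poles if $D<N$. We state our results for $\tz_A$.

By a \emph{conformal map} $\varphi\colon U\to U'$ between open subsets of $\R^N$, we mean a diffeomorphism which is M\"obius or, if $N=2$, holomorphic or antiholomorphic. Its scaling factor is denoted by $|\varphi'|$. For $u$ compactly supported in $U'$, we let
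\[
\varphi_s^*u:=|\varphi'|^s\,(u\circ\varphi).
\]

\begin{definition}
A conformal map $\varphi\colon U\to U'$ is a \emph{local symmetry} of $A$ if $\varphi(A\cap U)=A\cap U'$. The set $A$ is \emph{conformally self-similar} if every $x\in A$ lies in the domain of a local symmetry $T$ with $|T'(x)|>1$. It is of \emph{M\"obius type} if these maps can be chosen to be M\"obius.
\end{definition}

Limit sets of convex cocompact groups are of M\"obius type, because all their points are conical. Hyperbolic Julia sets are conformally self-similar. So are the attractors of conformal iterated function systems with disjoint first-level pieces; for $N\ge3$, Liouville's theorem shows that these are of M\"obius type.

Let $\Hy=\{p=(x,y):x\in\R^N,\ y>0\}$ be hyperbolic space, with base point $o=(0,1)$, distance $d_\Hy$, volume element $\mathrm{d}p=y^{-N-1}\di x\di y$ and Laplacian
\[
\Delta_\Hy=-y^2\partial_y^2+(N-1)y\partial_y-y^2\Delta.
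\]
The Euclidean norm of $p$ is denoted by $|p|$. Let $G$ be the group of orientation-preserving isometries of $\Hy$.

In this paper, a \emph{Kleinian group} is a nonelementary, torsion-free, discrete subgroup $\Gamma\subset G$ whose limit set $\Lambda$ does not contain $\infty$. Excluding torsion and reflections is harmless for finitely generated groups, since by Selberg's lemma we can pass to a subgroup of finite index, which has the same limit set. The \emph{convex core} of $X=\Gamma\backslash\Hy$ is the quotient of the hyperbolic convex hull of $\Lambda$. The group is \emph{geometrically finite} if the metric neighborhoods of the core have finite volume \cite{Bow}, and \emph{convex cocompact} if the core is compact. Let $R(s):=(\Delta_X-\lambda)^{-1}$ for $\sigma>N/2$.

\begin{theorem}[Known results]\label{thm:known}
Let $\Gamma$ be a geometrically finite Kleinian group.

$(a)$ {\rm\cite{StUr,Sul1}} The Minkowski dimension $D$ of $\Lambda$ exists, equals its Hausdorff dimension, and is less than $N$.

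$(b)$ {\rm\cite{LaxPh,GuMa,Sul2}} The spectrum of $\Delta_X$ below $N^2/4$ consists of finitely many distinct eigenvalues $s_j(N-s_j)$, where $s_0>s_1>\dots>N/2$. It is nonempty if and only if $D>N/2$, and then $s_0=D$.

$(c)$ {\rm\cite{MaMe,GuZw}} Suppose that $\Gamma$ is convex cocompact, and let $\rho$ be the distance from a base point of $X$. For every $M>0$, the resolvent extends meromorphically to $\{\sigma>N/2-M\}$ as a family of bounded operators $e^{-M\rho}L^2(X)\to e^{M\rho}L^2(X)$.
\end{theorem}

The poles in $(c)$ are the \emph{resonances} of $X$. We denote their set by $\mathcal R(X)$.

We will use Mellin inversion in the following form. Let $V$ be a bounded function on $(0,\infty)$ with bounded support, and let $Z(s)=\int_0^\infty t^{s-N-1}V(t)\di t$. Fix a smooth function $k\ge0$ on $\R$ with support in $[-1,1]$ and integral $1$, and let $K(z)=\int k(v)e^{zv}\di v$. For $0<\e\le1$,
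\begin{equation}\label{eq:mellin}
V_\e(t):=\int k(v)V(te^{\e v})\di v=\frac1{2\pi i}\int_{\sigma=N+1}t^{N-s}Z(s)K\big(\e(N-s)\big)\di s.
\end{equation}
In vertical strips, $|K(\e(N-s))|\le C_m(1+\e|\tau|)^{-m}$ for every $m$. If $V$ is monotone on $(0,1]$, then $V(t)$ lies between $V_\e(te^{-\e})$ and $V_\e(te^{\e})$ for $t\le e^{-2}$.

\section{Conformal Covariance of the Tube Zeta Function}\label{sec:cov}

\subsection{The Space of Balls}

We identify the ball $B(x,t)$ with the point $(x,t)$ of $\R^N\times(0,\infty)$, and we let $\mathrm{d}\mu=t^{-N-1}\di x\di t$. If $f_A$ is the indicator function of the set of balls which meet $A$, then
\[
\tz_A(s;u)=\int_{t<\delta}f_A\,t^su(x)\di\mu.
\]

The inversion in the unit sphere sends $(x,t)$ to $(x,t)/(|x|^2-t^2)$ when $t<|x|$. Like the similarities, it preserves the Lorentzian metric $(|\mathrm{d}x|^2-\mathrm{d}t^2)/t^2$. Hence every M\"obius map $\varphi$ preserves the volume $\mu$ of this metric and commutes with its wave operator
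\[
\Box=-t^2\partial_t^2+(N-1)t\partial_t+t^2\Delta.
\]
Moreover, the action of $\varphi$ on small balls away from its pole has the form
\begin{equation}\label{eq:action}
(x,t)\mapsto\big(\Phi_1(x,t^2),\,t\,\Phi_2(x,t^2)\big),\qquad \Phi_1(\cdot,0)=\varphi,\quad \Phi_2(\cdot,0)=|\varphi'|,
\end{equation}
where $\Phi_1$ and $\Phi_2$ are smooth.

For a function $h$ of $x$, we have
\begin{equation}\label{eq:rec}
(\Box-\lambda)(t^{s+2j}h)=-2j(2s-N+2j)\,t^{s+2j}h+t^{s+2j+2}\Delta h.
\end{equation}
With $(z)_j=z(z+1)\cdots(z+j-1)$, we therefore define, for $n\in\N$,
\[
a_j(s):=\frac1{4^j\,j!\,(s-\frac N2+1)_j},\qquad v_s[u]:=\sum_{j=0}^{n-1}a_j(s)\,t^{s+2j}\Delta^ju,
\]
so that $(\Box-\lambda)v_s[u]=a_{n-1}(s)t^{s+2n}\Delta^nu$.

\begin{definition}
The \emph{completed tube zeta function} of order $n$ is
\begin{equation}\label{eq:completed}
\mathcal Z^{[n]}_A(s;u):=\int_{t<\delta}f_A\,v_s[u]\di\mu=\sum_{j=0}^{n-1}a_j(s)\,\tz_A(s+2j;\Delta^ju).
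\end{equation}
\end{definition}

Note that $\mathcal Z_A^{[1]}(s;u)=\tz_A(s;u)$. Also, $\mathcal Z_A^{[n]}(s;u)=\tz_A(s)$ for every $n$ if $u=1$ on $A_\delta$.

\subsection{The Covariance Theorem}

The next result makes no assumption of self-similarity.

\begin{theorem}[Conformal covariance]\label{thm:cov}
Let $A,A'\subset\R^N$ be compact, and let $D=\overline{\dim}_BA$. Let $\varphi\colon U\to U'$ be conformal, with $\varphi(A\cap U)=A'\cap U'$, and let $Q\subset U'$ be compact. Assume either that $\varphi$ is M\"obius and $n\in\N$, or that $N=2$ and $n=1$. For $u\in C^{3n}$ supported in $Q$, let
\[
E(s;u):=\mathcal Z^{[n]}_{A'}(s;u)-\mathcal Z^{[n]}_A(s;\varphi_s^*u).
\]
Then $(s-\frac N2+1)_{n-1}E(s;u)$ extends holomorphically to $\{\sigma>D-2n\}$, and it is $O(\|u\|_{C^{3n}})$ locally uniformly in $s$. If $n=1$, then $|E(s;u)|\le C(1+|s|)\|u\|_{C^1}$ in each closed vertical strip contained in this half-plane.
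\end{theorem}

\begin{proof}
The integral over a relatively compact set of balls has all the asserted properties. We may therefore decrease $\delta$ and disregard changes in the upper limit of integration.

Suppose first that $\varphi$ is M\"obius, and let $\Psi$ be its action on balls. On the small balls under consideration, $f_{A'}\circ\Psi=f_A$. Since $\Psi$ preserves $\mu$, we have to study
\[
\int_{t<\delta}f_A\,\big(v_s[u]\circ\Psi-v_s[\varphi_s^*u]\big)\di\mu.
\]
By \eqref{eq:action}, $t^{-s}v_s[u]\circ\Psi$ is a function of $(x,t^2)$, which is smooth if $u$ is. Let $h_j(x)$ be its Taylor coefficients in $t^2$; then $h_0=\varphi_s^*u$. Because $\Psi$ commutes with $\Box$, we have $(\Box-\lambda)(v_s[u]\circ\Psi)=O(t^{\sigma+2n})$. By \eqref{eq:rec}, this forces $h_j=a_j(s)\Delta^jh_0$ for $j<n$. Taylor's formula now gives
\[
\big|(s-\tfrac N2+1)_{n-1}\big(v_s[u]\circ\Psi-v_s[\varphi_s^*u]\big)\big|\le C\|u\|_{C^{3n}}\,t^{\sigma+2n},
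\]
locally uniformly in $s$. By approximation, this holds for all $u\in C^{3n}$. For $n=1$, the bound is $C(1+|s|)\|u\|_{C^1}t^{\sigma+2}$. Since $f_At^{\sigma+2n}$ is integrable over $\{t<\delta\}$ when $\sigma+2n>D$, the claim follows.

Now let $N=2$ and $n=1$. After composing with a reflection, we may assume that $\varphi$ is holomorphic. Let $M_x$ be the M\"obius map with the same $2$-jet as $\varphi$ at $x$, and let $\Psi(x,t)$ be the ball $M_x(B(x,t))$. Then $\Psi$ again has the form \eqref{eq:action}. Consequently, it is a diffeomorphism for small $t$, and $\Psi^*\mu=(1+O(t^2))\mu$. As before, $v_s[u]\circ\Psi$ differs from $v_s[\varphi_s^*u]$ by at most $C(1+|s|)\|u\|_{C^1}t^{\sigma+2}$.

It remains to compare the indicator functions. We have $\varphi^{-1}(M_x(z))=z+O(|z-x|^3)$. Hence $f_{A'}(\Psi(x,t))=f_A(x,t)$ unless $|d(x,A)-t|\le Ct^3$. The integral of $t^\sigma\di\mu$ over this exceptional set is at most
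\[
C\int_{A_{2\delta}\setminus A}d(x,A)^{\sigma}\di x,
\]
which is finite when $\sigma+2>D$.
\end{proof}

\section{Complex Dimensions of Conformally Self-Similar Sets}\label{sec:mero}

Let $A$ be conformally self-similar. Choose finitely many local symmetries $T_i$ whose domains cover $A$ and whose inverses $\varphi_i$ satisfy $|\varphi_i'|\le q<1$. If $A$ is of M\"obius type, choose them to be M\"obius. Take smooth functions $\chi_i\ge0$, compactly supported in the domains of the $T_i$, such that $\sum\chi_i\le1$, with equality near $A$. Define the transfer operator
\begin{equation}\label{eq:transfer}
L_su:=\sum_i(\varphi_i)_s^*(\chi_iu).
\end{equation}
It is an entire family of bounded operators on the Banach space $\mathcal E_k$ of $C^k$ functions supported in a fixed large closed ball. We call $\omega$ a \emph{Ruelle resonance} if $1$ is an eigenvalue of $L_\omega$ on $\mathcal E_k$ for all large $k$.

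\begin{theorem}[Meromorphic continuation and curvature distributions]\label{thm:mero}
Let $A\subset\R^N$ be conformally self-similar, and let $D=\overline{\dim}_BA$.

$(a)$ If $A$ is of M\"obius type, then $\tz_A(s;\cdot)$ extends to a meromorphic family of distributions on $\C$. In particular, $\tz_A$ and $\zeta_A$ are meromorphic on $\C$.

$(b)$ If $N=2$, the same holds on $\{\sigma>D-2\}$ without the assumption that $A$ is of M\"obius type.

$(c)$ Let $\omega$ be a complex dimension of $A$ in the relevant domain. In case $(a)$, assume that $\omega\notin\frac N2-\N$ and take $n$ large; in case $(b)$, take $n=1$. Then $\omega$ is a Ruelle resonance. The leading Laurent coefficient $\kappa_\omega$ of $\mathcal Z_A^{[n]}(s;\cdot)$ at $\omega$ is a nonzero distribution supported in $A$, and
\begin{equation}\label{eq:conf}
\kappa_\omega(u)=\kappa_\omega\big(|\varphi'|^\omega\,(u\circ\varphi)\big),\qquad u\in C_c^\infty(U'),
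\end{equation}
for every local symmetry $\varphi\colon U\to U'$ of $A$, assumed to be M\"obius in case $(a)$.
\end{theorem}

\begin{proof}
Let $n$ be arbitrary in case $(a)$, and let $n=1$ in case $(b)$. Apply Theorem \ref{thm:cov} to each pair $\varphi_i$, $\chi_iu$. The remaining function $(1-\sum\chi_i)u$ vanishes near $A$, so that only a relatively compact set of balls contributes to its zeta function. We obtain the functional equation
\begin{equation}\label{eq:fe}
\mathcal Z_A^{[n]}\big(s;(1-L_s)u\big)=E(s;u),\qquad \sigma>D,
\end{equation}
where $E$ has the properties stated in Theorem \ref{thm:cov}.

We next invert $1-L_s$ by a standard argument (cf.\ \cite{Rue2}). The terms of the $k$-th derivative of $L_su$ which involve the $k$-th derivative of $u$ contain $k$ factors $\varphi_i'$. Hence, for $\sigma>D-2n$,
\[
\|L_su\|_{C^k}\le C_0\,q^k\|u\|_{C^k}+C_{k,s}\|u\|_{C^{k-1}},
\]
where $C_0$ does not depend on $k$ or $s$. Choose $k\ge3n$ such that $C_0q^k<1$. The inclusion $\mathcal E_k\subset\mathcal E_{k-1}$ is compact, so the essential spectral radius of $L_s$ is less than $1$ by Hennion's theorem \cite{Hen}. Thus $1-L_s$ is a holomorphic family of Fredholm operators on $\{\sigma>D-2n\}$. It is invertible for large real $s$, since then $\|L_s\|=O(s^kq^s)$. By the analytic Fredholm theorem, its inverse is meromorphic, and
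\begin{equation}\label{eq:solve}
\mathcal Z_A^{[n]}(s;u)=E\big(s;(1-L_s)^{-1}u\big)
\end{equation}
continues $\mathcal Z_A^{[n]}$ to $\{\sigma>D-2n\}$. This proves $(b)$. In case $(a)$, Equation \eqref{eq:completed} expresses $\tz_A(s;\cdot)$ in terms of $\mathcal Z_A^{[n]}(s;\cdot)$ and of the $\tz_A(s+2j;\cdot)$ with $j\ge1$. It therefore continues $\tz_A(s;\cdot)$ to the same half-plane, in steps of width $2$. Since $n$ is arbitrary, $(a)$ follows.

For $(c)$, taking $u=1$ on $A_\delta$ shows that $\mathcal Z_A^{[n]}$ has a pole at $\omega$. If $u$ vanishes near $A$, then $\mathcal Z_A^{[n]}(s;u)$ is holomorphic at $\omega$; hence $\supp\kappa_\omega\subset A$. The difference in Theorem \ref{thm:cov} is also holomorphic at $\omega$, and comparing leading coefficients gives \eqref{eq:conf}. In particular, $\kappa_\omega\circ(1-L_\omega)=0$. As $1-L_\omega$ is Fredholm of index zero, it has a nontrivial kernel.
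\end{proof}

\begin{remark}
In case $(a)$, $\kappa_\omega$ does not depend on $n$ once $\re\omega+2n>D$. If $\mathcal Z_A^{[n]}$ has a simple pole at $\omega$, the corresponding term in \eqref{eq:lrz} is $\kappa_\omega(1)\,t^{N-\omega}$. Thus the coefficients of the tube formula are total masses of conformal densities of complex dimension. Equation \eqref{eq:conf} extends the homogeneity and the motion invariance of Federer's curvature measures.
\end{remark}

\section{Pointwise Fractal Tube Formula for Limit Sets}\label{sec:klein}

Throughout this section, $\Gamma$ is a geometrically finite Kleinian group. Cusps are allowed, in which case Theorem \ref{thm:mero} need not apply.

\subsection{The Tube Zeta Function via the Resolvent}

Let $\nu$ be the upward unit vector at $o$. For $g\in G$, write $go=(x,y)$, and let $\alpha$ be the angle between $g\nu$ and the downward direction. Consider the hyperplane through $go$ orthogonal to $g\nu$. The half-space which it bounds and into which $g\nu$ points has as its ideal boundary an open ball $B_g$ of $\R^N\cup\{\infty\}$. If $\alpha<\pi/2$, this is a Euclidean ball $B(c,t)$, with
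\[
t=y/\cos\alpha.
\]
We normalize the Haar measure $\mathrm{d}g$ so that it projects to $\mathrm{d}p\di\xi$, where $\xi\in S^N$ is the direction of $g\nu$. For fixed $\xi$, with horizontal part $\xi'$, we have $x=c-t\xi'$ and $y=t\cos\alpha$. Hence
\begin{equation}\label{eq:haar}
\mathrm{d}p\di\xi=t^{-N-1}\di c\di t\,(\cos\alpha)^{-N}\di\xi.
\end{equation}
A \emph{profile} is a smooth function $w$ on $S^N$ which depends only on $\alpha$ and is supported in $\{\alpha<\pi/3\}$. We regard $t^sw$ as a smooth function on $G$. Fix a profile $w_0$ with $\int w_0(\cos\alpha)^{-N}\di\xi=1$.

Suppose that $\alpha\le\pi/3$, that $t\le1$, and that $B_g$ contains a point $a\in\Lambda$. Choose $b\in\Lambda$ with $|a-b|\ge\frac12\operatorname{diam}\Lambda$. The geodesic from $a$ to $b$ passes within a bounded distance $r_1$ of $go$. By mollification, choose a smooth $\Gamma$-invariant function $\theta\colon\Hy\to[0,1]$, with bounded hyperbolic derivatives, which equals $1$ within distance $r_1$ of the convex hull of $\Lambda$ and vanishes beyond distance $r_1+1$.

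We call a real function $F$ on $G$ \emph{admissible} if it is bounded, measurable and left $\Gamma$-invariant, and if it vanishes unless $d_\Hy(go,\supp\theta)\le1$. By geometric finiteness, $F\in L^2(\Gamma\backslash G)$; we write $\|F\|$ for its norm. Fix $r_0$ so large that all admissible functions are supported over $\{|p|<r_0\}$ and that
\[
\mathcal U:=\{p\in\Hy:|p|>r_0\}
\]
is disjoint from its $\Gamma$-translates. This is possible because $\infty\notin\Lambda$ and $\Gamma$ is torsion-free. For $\sigma>N$, let
\[
Z_w(s;F):=\int_GF\,t^sw\di g.
\]

Let $f(g)=1$ if $B_g$ meets $\Lambda$, and $f(g)=0$ otherwise. Then $\theta f$ is admissible. By \eqref{eq:haar} and the choice of $\theta$,
\begin{equation}\label{eq:Z}
Z_{w_0}(s;\theta f)=\int_0^\infty t^{s-N-1}V(t)\di t,
\end{equation}
where $V$ is bounded, has bounded support, and satisfies $V(t)=|\Lambda_t|$ for $t\le1$. In particular, $Z_{w_0}(s;\theta f)-\tz_\Lambda(s)$ is entire.

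For a function $h$ on $\Hy$ or $G$, let $h^\Gamma=\sum_{\gamma\in\Gamma}h\circ\gamma$. Suppose that $|h|\le Cy^\sigma$ and that $h$ is supported over a Euclidean bounded set. We will use the fact that $h^\Gamma$ is square integrable on the quotient in each of the following two cases:
\begin{equation}\label{eq:L2}
\sigma>N;\qquad\text{or}\qquad \sigma>N/2\ \text{ and $h$ is supported over $\mathcal U$}.
\end{equation}
In the second case, $h\in L^2$ and the summands have disjoint supports. In the first case, $h^\Gamma\in L^1$. It is also bounded, since $y\le Ce^{-d_\Hy(p,o)}$ on the support of $h$ and the orbit $\Gamma o$ is uniformly separated.

Let $\Sigma:=(\frac N2-\N)\cup(-\N_0)$.

\begin{proposition}\label{prop:res}
Let $F$ be admissible, and let $w$ be a profile.

$(a)$ The function $Z_w(s;F)$ is meromorphic on $\{\sigma>N/2\}$, with at most simple poles at the $s_j$. For $s=\frac N2+\eta+i\tau$, with $\eta>0$ small and $|\tau|\le1$,
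\begin{equation}\label{eq:low}
|Z_w(s;F)|\le\frac{C}{\eta\,|\eta+i\tau|}.
\end{equation}

$(b)$ If $\Gamma$ is convex cocompact, then $Z_w(s;F)$ is meromorphic on $\C$, with poles in $\mathcal R(X)\cup\Sigma$.
\end{proposition}

\begin{proof}
Fix $\vartheta\in C_c^\infty([0,\infty))$ equal to $1$ on $[0,2r_0]$. For $a\in C_c^\infty(\R^N)$, let
\[
h_s[a]:=\vartheta(y)\sum_{j=0}^{n-1}(-1)^ja_j(s)\,y^{s+2j}\Delta^ja(x).
\]
The computation \eqref{eq:rec} shows that $(\Delta_\Hy-\lambda)h_s[a]=O(y^{\sigma+2n})$. We let $s$ range over an arbitrary bounded region, and we take $n$ large in terms of that region.

\emph{Step 1: reduction to the function $y^s$.} Let $z=g^{-1}\infty$, and assume that $z\ne\infty$. For $p=(x_p,y_p)\in\Hy$, the height of $gp$ is
\[
y(gp)=c_gP(p,z),\qquad P(p,z):=\frac{y_p}{|x_p-z|^2+y_p^2},
\]
with a constant $c_g>0$. Moreover, $\tan(\alpha/2)=|z|$, so that $t=c_g/(1-|z|^2)$. Hence $t^sw=c_g^s\,b_s(z)$, where $b_s$ is an entire family of smooth functions supported in $\{|z|<3^{-1/2}\}$.

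The function $P(\cdot,z)^s$ is annihilated by $\Delta_\Hy-\lambda$. Let $\sigma>N/2$, and let
\[
c(s):=\int_{\R^N}(1+|x|^2)^{-s}\di x=\pi^{N/2}\,\frac{\mathbf\Gamma(s-N/2)}{\mathbf\Gamma(s)},
\]
where $\mathbf\Gamma$ is Euler's gamma function. As $y\to0^+$, the kernels $y^{s-N}P^s$ and $y^{s-N}y\partial_yP^s$ tend to $c(s)$ and $(N-s)c(s)$ times the Dirac mass at $z$, respectively. Green's formula on $\{y>\e\}$ therefore gives, in the limit $\e\to0^+$,
\[
\int_\Hy P(p,z)^s\,(\Delta_\Hy-\lambda)h_s[a](p)\di p=(2s-N)\,c(s)\,a(z).
\]
Let $\psi_s:=(\Delta_\Hy-\lambda)h_s[b_s]/((2s-N)c(s))$. This family is meromorphic in $s$, with poles in $\Sigma$. It is supported in a Euclidean bounded set, and it is $O(y^{\sigma+2n})$. We have shown that
\begin{equation}\label{eq:poisson}
t^sw=\int_\Hy\psi_s(p)\,y(gp)^s\di p.
\end{equation}

\emph{Step 2: unfolding.} Let $a\in C_c^\infty(\R^N)$ equal $1$ on $\{|x|\le2r_0\}$. Then $h_s:=h_s[a]$ equals $y^s$ on $\{|p|\le2r_0\}$. Thus $\ell_s:=(\Delta_\Hy-\lambda)h_s$ is supported in $\mathcal U$. By \eqref{eq:L2}, we have $h_s^\Gamma=R(s)\ell_s^\Gamma$ for $\sigma>N$. Substituting into \eqref{eq:poisson}, we obtain
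\begin{equation}\label{eq:unfold}
Z_w(s;F)=\int_\Hy\psi_s(p)\big(I_1(s,p)+I_2(s,p)\big)\di p,
\end{equation}
where
\[
I_1=\int_{\Gamma\backslash G}F(g)\,\big(R(s)\ell_s^\Gamma\big)(gp)\di g,\qquad I_2=\int_GF(g)\,(y^s-h_s)(gp)\di g.
\]

Let $L=d_\Hy(o,p)$; on the support of $\psi_s$, we have $e^L\le C/y_p$. The integrand of $I_2$ vanishes unless $|go|<r_0$ and $|gp|>2r_0$. Since $|gp-go|\le e^Ly(go)$, this forces $y(go)\ge r_0e^{-L}$. Hence $I_2$ is meromorphic, with poles in $\Sigma$, and it is $O(e^{C_1L})$ with $C_1$ independent of $n$. For large $n$, its contribution to \eqref{eq:unfold} is therefore meromorphic, with poles in $\Sigma$.

Right translations are unitary, so $|I_1|\le C\|F\|\,\|R(s)\ell_s^\Gamma\|_{L^2(X)}$. The family $\ell_s^\Gamma$ is holomorphic in $L^2(X)$ near $\{\sigma\ge N/2\}$. Part $(a)$ now follows from Theorem \ref{thm:known}$(b)$ and the spectral theorem, because for real $v$,
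\[
\big|\tfrac{N^2}4+v^2-\lambda\big|=|\eta+i(\tau-v)|\,|\eta+i(\tau+v)|\ge\eta\,|\eta+i\tau|.
\]

Finally, let $\Gamma$ be convex cocompact, and fix $M>0$. Then $F$ has compact support in $\Gamma\backslash G$, and $\ell_s^\Gamma\in e^{-M\rho}L^2(X)$ for large $n$. By Theorem \ref{thm:known}$(c)$, $I_1$ is meromorphic for $\sigma>N/2-M$, and
\[
|I_1|\le Ce^{ML}\|e^{-M\rho}R(s)\ell_s^\Gamma\|_{L^2(X)}.
\]
Thus \eqref{eq:unfold} converges for large $n$, which proves $(b)$.
\end{proof}

\begin{theorem}[Complex dimensions of limit sets]\label{thm:res}
Let $\Gamma$ be a geometrically finite Kleinian group. Then $\tz_\Lambda$ is meromorphic on $\{\sigma>N/2\}$. Its poles there are simple and lie among the $s_j$. If $\Gamma$ is convex cocompact, then $\tz_\Lambda$ is meromorphic on $\C$, and its set of poles satisfies
\[
\mathcal P(\tz_\Lambda)\subseteq\mathcal R(X)\cup\Sigma.
\]
\end{theorem}

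\begin{proof}
Combine \eqref{eq:Z} with Proposition \ref{prop:res}.
\end{proof}

\subsection{A Mean-Square Estimate}

The representation \eqref{eq:unfold} loses powers of $|s|$. For large $|\tau|$, we use instead the Casimir operator $\mathcal C$ of $G$, normalized so that it acts as $\Delta_\Hy$ on functions of $go$. It is essentially self-adjoint on the smooth vectors of $L^2(\Gamma\backslash G)$; see \cite{NeSt}. Since it commutes with mollification by right convolution, the domain of its closure consists of all $h\in L^2$ such that $\mathcal Ch\in L^2$ in the sense of distributions.

\begin{lemma}\label{lem:ms}
Let $F$ be admissible and let $w$ be a profile. Let $s=\frac N2+\eta+i\tau$, with $0<\eta\le N+1$. Then, for $|\tau|\ge1$ and $Y\ge1$,
\[
|Z_w(s;F)|\le\frac{C\|F\|}{\eta},\qquad\int_{Y\le|\tau|\le2Y}|Z_w(s;F)|^2\di\tau\le\frac{C\|F\|^2}{\eta},
\]
where $C$ does not depend on $F$, $\eta$, $\tau$ or $Y$.
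\end{lemma}

\begin{proof}
Left translation by an orientation-preserving Euclidean similarity of ratio $r$ multiplies $t^sw$ by $r^s$. In other words, $t^sw$ lies in the same principal series representation as $y^s$. Hence $(\mathcal C-\lambda)(t^sw)=0$.

Let $\chi=a(x)\vartheta(y)$, with $a$ and $\vartheta$ as in Step 2 above. Let $m_s:=(\mathcal C-\lambda)(\chi t^sw)$, which is supported over $\mathcal U$. Along left-invariant vector fields, the first and second derivatives of $\chi$ are $O(y)$, and the first derivatives of $t^sw$ are $O((1+|s|)y^\sigma)$. Therefore $|m_s|\le C(1+|s|)y^{\sigma+1}$. By \eqref{eq:L2}, $m_s^\Gamma$ is holomorphic in $L^2(\Gamma\backslash G)$, and $\|m_s^\Gamma\|\le C(1+|s|)$ uniformly in $\eta$.

For $\sigma>N$ and $\tau\neq0$, the first case of \eqref{eq:L2} gives $(\chi t^sw)^\Gamma=(\mathcal C-\lambda)^{-1}m_s^\Gamma$. Since $\chi=1$ on the support of $F$,
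\[
Z_w(s;F)=\int_{\Gamma\backslash G}F\cdot(\mathcal C-\lambda)^{-1}m_s^\Gamma\di g.
\]
As $\lambda=\frac{N^2}4+\tau^2-\eta^2-2i\eta\tau$ is not real, this identity persists for all $\eta>0$ and $\tau\ne0$. Hence, for $|\tau|\ge1$,
\[
|Z_w(s;F)|\le C|\tau|\,\|(\mathcal C-\lambda)^{-1}F\|.
\]
The first estimate follows at once. The second follows from the spectral theorem and the bound
\[
\sup_{v\in\R}\int_Y^{2Y}\frac{\tau^2\di\tau}{(v-\tau^2)^2+4\eta^2\tau^2}\le Y\int_\R\frac{\mathrm{d}r}{r^2+4\eta^2Y^2}=\frac{\pi}{2\eta}.\qedhere
\]
\end{proof}

In particular, $\tz_\Lambda$ is languid with exponent $0$, in the sense of \cite{LRZ2}, for every vertical screen which lies to the right of $\{\sigma=N/2\}$ and avoids the $s_j$. We gain a further half power of $\tau$ from monotonicity. Let $\phi_\e$ denote the geodesic flow, acting on $G$ by right translations, and let $\mathbf X$ be its generator. The balls $B_g$ shrink along the flow, so that $f$ is nonincreasing along it.

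\begin{lemma}\label{lem:gain}
Let $F=\theta f_*$, where $f_*\colon\Gamma\backslash G\to\{0,1\}$ is measurable and either nonincreasing or nondecreasing along the geodesic flow. With the notation of Lemma \ref{lem:ms},
\[
\int_{Y\le|\tau|\le2Y}|Z_w(s;F)|\di\tau\le C\eta^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $0<\e\le1$. By monotonicity and the invariance of the measure,
\[
\int_{\Gamma\backslash G}\theta\,|f_*\circ\phi_\e-f_*|=\Big|\int_{\Gamma\backslash G}f_*\,(\theta\circ\phi_{-\e}-\theta)\Big|\le C\e.
\]
Hence $\|F\circ\phi_\e-F\|\le C\e^{1/2}$. The functions $F_\e:=\e^{-1}\int_0^\e F\circ\phi_v\di v$ and $\mathbf XF_\e=\e^{-1}(F\circ\phi_\e-F)$ are admissible, and
\[
\|F-F_\e\|\le C\e^{1/2},\qquad\|\mathbf XF_\e\|\le C\e^{-1/2}.
\]

Along a geodesic, $\mathbf Xy=-y\cos\alpha$ and $\mathbf X\cos\alpha=\sin^2\alpha$. Thus $\mathbf Xt=-t/\cos\alpha$. The functions $w_1=w\cos\alpha$ and $w_2=\mathbf Xw_1$ are profiles, and $\mathbf X(t^sw_1)=-st^sw+t^sw_2$. Integrating by parts for $\sigma>N$ and continuing analytically, we find that
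\[
Z_w(s;F)=Z_w(s;F-F_\e)+\frac1s\big(Z_{w_1}(s;\mathbf XF_\e)+Z_{w_2}(s;F_\e)\big).
\]
With $\e=1/Y$, Lemma \ref{lem:ms} gives $\int_{Y\le|\tau|\le2Y}|Z_w(s;F)|^2\di\tau\le C/(\eta Y)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Pointwise Tube Formula with Error Term}

\begin{theorem}[Pointwise fractal tube formula for limit sets]\label{thm:tube}
Let $\Lambda\subset\R^N$ be the limit set of a geometrically finite Kleinian group. Then
\[
|\Lambda_t|=\sum_j\res(\tz_\Lambda,s_j)\,t^{N-s_j}+O\big(t^{N/2}\log^{3/2}t^{-1}\big)\quad\text{as }t\to0^+.
\]
If $D>N/2$, then $s_0=D$ and $\res(\tz_\Lambda,D)>0$.
\end{theorem}

\begin{proof}
Apply \eqref{eq:mellin} to the function $V$ in \eqref{eq:Z}, with
\[
\e=t^N,\qquad\eta=1/\log t^{-1}.
\]
The first estimate of Lemma \ref{lem:ms} and the decay of $K$ allow us to move the contour to $\{\sigma=\frac N2+\eta\}$. The pole $s_j$ contributes $\res(\tz_\Lambda,s_j)t^{N-s_j}(1+O(\e))$. On the new contour, $|t^{N-s}|=e\,t^{N/2}$.

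By \eqref{eq:low}, the range $|\tau|\le1$ contributes $O(t^{N/2}\eta^{-1}\log\eta^{-1})$. By Lemma \ref{lem:gain}, the range $|\tau|\ge1$ contributes at most
\[
Ct^{N/2}\eta^{-1/2}\sum_{l\ge0}(1+2^l\e)^{-1}\le Ct^{N/2}\eta^{-1/2}\log\e^{-1}.
\]
Both bounds are $O(t^{N/2}\log^{3/2}t^{-1})$. The same estimates hold for $V_\e(te^{\pm\e})$, whose main terms differ from the stated ones by $O(\e)$. Since $|\Lambda_t|$ lies between these two values, the formula follows.

If $D>N/2$, then $s_0=D$ by Theorem \ref{thm:known}. The integrand defining $\tz_\Lambda$ is positive, so Landau's theorem shows that the abscissa of convergence $D$ is a singularity. It is a simple pole, and its residue is positive.
\end{proof}

\subsection{Tube Formula for Relative Fractal Drums}

Let $\Omega$ be a bounded $\Gamma$-invariant union of components of $\R^N\setminus\Lambda$. Then $(\Lambda,\Omega)$ is a relative fractal drum in the sense of \cite{LRZ2}. Its tube zeta function $\tz_{\Lambda,\Omega}$ is defined with $|\Lambda_t\cap\Omega|$ in place of $|\Lambda_t|$.

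\begin{theorem}[Inner tube formula]\label{thm:rfd}
Theorem \ref{thm:res} holds for $\tz_{\Lambda,\Omega}$, and
\[
|\Lambda_t\cap\Omega|=\sum_j\res(\tz_{\Lambda,\Omega},s_j)\,t^{N-s_j}+O\big(t^{N/2}\log^{3/2}t^{-1}\big).
\]
\end{theorem}

\begin{proof}
Let $f_*(g)=1$ if $B_g\subset\Omega$, and $f_*(g)=0$ otherwise. This function is nondecreasing along the geodesic flow. Let $H_\Omega\subset\Hy$ be the union of the open half-spaces over the balls contained in $\Omega$. It is open and closed in the complement of the convex hull. Hence $\beta:=(1-\theta)\mathbf 1_{H_\Omega}$ is smooth and $\Gamma$-invariant, its support is Euclidean bounded, and $\Delta_\Hy\beta$ is admissible.

If $\alpha\le\pi/3$, $t\le1$ and $\theta(go)<1$, then $B_g$ misses $\Lambda$, and $f_*(g)=1$ exactly when $go\in H_\Omega$. Therefore $f_*=\theta f_*+\beta$ whenever $\alpha\le\pi/3$ and $t\le1$. As in \eqref{eq:Z}, it follows that
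\[
Z(s):=\int_G(\theta f_*+\beta)\,t^sw_0\di g=\int_0^\infty t^{s-N-1}V(t)\di t,
\]
where now $V(t)=|\Omega|-|\Lambda_t\cap\Omega|$ for $t\le1$. Thus $Z(s)+\tz_{\Lambda,\Omega}(s)-|\Omega|/(s-N)$ is entire.

For $\sigma>N$, Green's formula gives $\lambda\int\beta\,y^s\di p=\int(\Delta_\Hy\beta)\,y^s\di p$. Consequently,
\[
Z(s)=Z_{w_0}(s;\theta f_*)+\frac{Z_{w_0}(s;\Delta_\Hy\beta)}{s(N-s)}.
\]
Proposition \ref{prop:res} gives the continuation; note that $0\in\Sigma$ and that $\tz_{\Lambda,\Omega}$ is holomorphic at $N$. Lemma \ref{lem:gain} applies to the first term and Lemma \ref{lem:ms} to the second. The proof of Theorem \ref{thm:tube} can therefore be repeated, with the additional pole of $Z$ at $N$ contributing the constant $|\Omega|$.
\end{proof}

\section{Examples and Applications}\label{sec:ex}

\subsection{Hyperbolic Julia Sets}

Let $T$ be a hyperbolic rational map of degree at least $2$, whose Julia set $J$ is contained in $\C=\R^2$. Then $D<2$. By Theorem \ref{thm:mero}, $\tz_J$ is meromorphic on $\{\sigma>D-2\}$, which contains the closed critical strip $\{0\le\sigma\le2\}$. All of its poles there are Ruelle resonances of $T$.

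\begin{theorem}[Local tube formula for Julia sets]\label{thm:julia}
Suppose that $J$ is not contained in a circle or a line. Then $\kappa_D$ is a positive measure, and there is $\eta_0>0$ such that for every $u\in C_c^\infty(\R^2)$,
\[
\int_{J_t}u\di x=\kappa_D(u)\,t^{2-D}+O(t^{2-D+\eta_0})\quad\text{as }t\to0^+.
\]
\end{theorem}

\begin{proof}
Replace $T$ by an iterate with $|T'|>1$ on $J$. In \eqref{eq:transfer}, take the $T_i$ to be restrictions of $T$ to small neighborhoods of points of $J$. On $J$, we then have $L_su(z)=\sum_{Tz'=z}|T'(z')|^{-s}u(z')$. We use the following two known facts.

First, Bowen's formula and bounded distortion \cite{Rue1} imply that $|J_t|\asymp t^{2-D}$. They also imply that for every $\e>0$, there is $\eta>0$ such that
\begin{equation}\label{eq:crude}
\|L_s^j\|_{C^k}\le C(1+|s|)^ke^{\e j}\qquad(k\le2,\ |\sigma-D|\le\eta).
\end{equation}
Second, Oh and Winter \cite{OhWi} proved that there are $\eta>0$, $\tau_0\ge1$ and $\varrho<1$ such that
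\begin{equation}\label{eq:ow}
\sup_J|L_s^ju|\le C|\tau|^2\varrho^{\,j}\|u\|_{C^1}\qquad(|\sigma-D|\le\eta,\ |\tau|\ge\tau_0).
\end{equation}

The function $L_s^jh$ depends only on the values of $h$ within distance $Cq^j$ of $J$. Hence
\[
\|L_s^{2j}u\|_\infty\le Ce^{\e j}\Big(\sup_J|L_s^ju|+q^j\|L_s^ju\|_{C^1}\Big).
\]
For small $\e$, the right-hand side is $O(|\tau|^2\varrho_1^{\,j})$ with $\varrho_1<1$. Combining this with \eqref{eq:crude} and the inequality $\|h\|_{C^1}^2\le C\|h\|_\infty\|h\|_{C^2}$, and decreasing $\e$ and $\eta$, we obtain
\[
\sum_{j\ge0}\|L_s^ju\|_{C^1}=O(|\tau|^2).
\]
By \eqref{eq:solve} with $n=1$ and Theorem \ref{thm:cov}, $\tz_J(s;u)$ is therefore holomorphic and $O(|\tau|^3)$ for $|\sigma-D|\le\eta$ and $|\tau|\ge\tau_0$.

Next, let $\omega=D+i\tau$ be a pole of $\tz_J(s;\cdot)$. Since $|J_t|\asymp t^{2-D}$, the pole is simple and its residue $\kappa_\omega$ is a measure. For the same reason, $D$ is such a pole and $\kappa_D$ is positive. By \eqref{eq:fe}, we have $\kappa_\omega(u)=\kappa_\omega(L_\omega^ju)$ for all $j$. Hence $L_\omega$ has spectral radius $1$ on H\"older functions on $J$. By the complex Ruelle--Perron--Frobenius theorem \cite[Chapter~4]{ParPol}, $\tau\log|T'|$ is cohomologous to a constant modulo $2\pi$. The same is then true for all integer multiples of $\tau$, and this contradicts \eqref{eq:ow} unless $\tau=0$. After decreasing $\eta$ again, $D$ is the only pole with $\sigma\ge D-\eta$.

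By linearity, we may assume that $u\ge0$. Apply \eqref{eq:mellin} to $V(t)=\mathbf 1_{(0,1]}(t)\int_{J_t}u\di x$, and move the contour to $\{\sigma=D-\eta\}$. This gives
\[
V_\e(t)=\kappa_D(u)\,t^{2-D}(1+O(\e))+O(\e^{-4}t^{2-D+\eta}).
\]
Taking $\e=t^{\eta/5}$ and using monotonicity proves the theorem, with $\eta_0=\eta/5$.
\end{proof}

\subsection{Quasicircles and the Apollonian Gasket}

\begin{example}(\emph{Quasi-Fuchsian drums}).
Let $\Gamma$ be a quasi-Fuchsian closed surface group, and let $\Omega$ be the bounded Jordan domain enclosed by $\Lambda$. By Theorems \ref{thm:res} and \ref{thm:rfd}, both $\tz_\Lambda$ and $\tz_{\Lambda,\Omega}$ are meromorphic on $\C$. Their poles are resonances of $X$ or nonpositive integers, and both tube formulas hold with error $O(t\log^{3/2}t^{-1})$.

If $\Lambda$ is the unit circle, then there are no $s_j$, while $|\Lambda_t|=4\pi t$ for $t\le1$. Hence the exponent $N/2$ in Theorem \ref{thm:tube} cannot be improved in general.
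\end{example}

\begin{example}(\emph{The Apollonian gasket}).
A bounded Apollonian gasket is the limit set of a geometrically finite group with cusps, and it has dimension $D>1$. By Theorem \ref{thm:res}, its complex dimensions in $\{\sigma>1\}$ are real, simple and finite in number. Its tube formula again holds with error $O(t\log^{3/2}t^{-1})$. In this special case, the tube function is a weighted count of circles, and the result may be compared with the smoothed counts of \cite{KonLut}.
\end{example}

\subsection{Limit Sets with Nonreal Complex Dimensions}

\begin{example}(\emph{Thin Schottky groups}).\label{ex:nonreal}
Let $N=1$ and let $\e>0$ be small. Consider the inversions $\iota_j(x)=j+\e^2/(x-j)$, for $j\in\{-1,0,1\}$. The words of even length in the $\iota_j$ form a convex cocompact group. Its limit set $\Lambda$ has three pieces, contained in the intervals $I_j=[j-\frac14,j+\frac14]$. The $j$-th piece is the union of the images under $\iota_j$ of the other two. These images are separated by a gap $(u_j,v_j)$ whose length is comparable to $\e^2$. Apart from the two gaps between the pieces, each bounded gap of $\Lambda$ is the image of one of these three under a unique reduced word in which $\iota_j$ is not applied first.

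For a M\"obius map $\iota$, we have $|\iota u-\iota v|=|\iota'(u)\iota'(v)|^{1/2}|u-v|$. The sum of the $s$-th powers of the gap lengths is therefore
\[
\zeta_{\mathcal L}(s)=l_1^s+l_2^s+\sum_j(v_j-u_j)^s\big((1-\mathcal K_s)^{-1}1\big)(u_j,v_j).
\]
Here $l_1$ and $l_2$ are the lengths of the two large gaps, and $\mathcal K_s$ acts on Lipschitz functions on $\bigsqcup_jI_j^2$ by
\[
\mathcal K_sh(u,v)=\sum_{k\ne j}|\iota_k'(u)\iota_k'(v)|^{s/2}\,h(\iota_ku,\iota_kv),\qquad(u,v)\in I_j^2.
\]

Put $s=z/\log\e^{-2}$ and let $\e\to0^+$. Then $\mathcal K_s$ converges in operator norm, locally uniformly in $z$, to the finite rank operator which sends $h$ to the function equal to $e^{-z}\sum_{k\ne j}h(k,k)$ on $I_j^2$. Consequently,
\[
\zeta_{\mathcal L}(s)\to2+\frac{3}{e^z-2},
\]
locally uniformly where $e^z\notin\{2,-1\}$. Integrating over small circles, we see that for each integer $m\neq0$ and all small $\e$, the function $\zeta_{\mathcal L}$ has a pole at
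\[
s=\frac{\log2+2\pi im+o(1)}{\log\e^{-2}}.
\]
The nonreal poles of $\zeta_{\mathcal L}$ and of $\tz_\Lambda$ coincide \cite[Subsection~6.2]{LRZ2}. Hence these limit sets have arbitrarily many nonreal complex dimensions as $\e\to0^+$. In particular, they are fractal in the sense of \cite{LRZ2}.
\end{example}

\begin{thebibliography}{LapRa\v Zu2}

\bibitem[Boh]{Boh} T.~J. Bohl, \emph{Fractal curvatures and Minkowski content of self-conformal sets}, arXiv:1211.3421.

\bibitem[Bow]{Bow} B.~H. Bowditch, \emph{Geometrical finiteness for hyperbolic groups}, J. Funct. Anal. \textbf{113} (1993), 245--317.

\bibitem[BuOl]{BuOl} U. Bunke and M. Olbrich, \emph{Group cohomology and the singularities of the Selberg zeta function associated to a Kleinian group}, Ann. of Math. \textbf{149} (1999), 627--689.

\bibitem[Fed]{Fed} H. Federer, \emph{Curvature measures}, Trans. Amer. Math. Soc. \textbf{93} (1959), 418--491.

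\bibitem[GrZw]{GrZw} C.~R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem[GuMa]{GuMa} C. Guillarmou and R. Mazzeo, \emph{Resolvent of the Laplacian on geometrically finite hyperbolic manifolds}, Invent. Math. \textbf{187} (2012), 99--144.

\bibitem[GuZw]{GuZw} L. Guillop\'e and M. Zworski, \emph{Polynomial bounds on the number of resonances for some complete spaces of constant negative curvature near infinity}, Asymptotic Anal. \textbf{11} (1995), 1--22.

\bibitem[Hen]{Hen} H. Hennion, \emph{Sur un th\'eor\`eme spectral et son application aux noyaux lipchitziens}, Proc. Amer. Math. Soc. \textbf{118} (1993), 627--634.

\bibitem[Hof]{Hof} W. Hoffer, \emph{Tube formulae for generalized von Koch fractals through scaling functional equations}, arXiv:2405.04712.

\bibitem[KeKom]{KeKom} M. Kesseb\"ohmer and S. Kombrink, \emph{Fractal curvature measures and Minkowski content for self-conformal subsets of the real line}, Adv. Math. \textbf{230} (2012), 2474--2512.

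\bibitem[KonLut]{KonLut} A. Kontorovich and C. Lutsko, \emph{Effective counting in sphere packings}, arXiv:2205.13004.

\bibitem[Lal]{Lal} S.~P. Lalley, \emph{Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits}, Acta Math. \textbf{163} (1989), 1--55.

\bibitem[LanOH]{LanOH} R. Langevin and J. O'Hara, \emph{Conformally invariant energies of knots}, J. Inst. Math. Jussieu \textbf{4} (2005), 219--280.

\bibitem[LapRa\v Zu1]{LRZ1} M.~L. Lapidus, G. Radunovi\'c and D. \v Zubrini\'c, \emph{Fractal Zeta Functions and Fractal Drums: Higher-Dimensional Theory of Complex Dimensions}, Springer, 2017.

\bibitem[LapRa\v Zu2]{LRZ2} M.~L. Lapidus, G. Radunovi\'c and D. \v Zubrini\'c, \emph{Fractal tube formulas for compact sets and relative fractal drums: oscillations, complex dimensions and fractality}, J. Fractal Geom. \textbf{5} (2018), 1--119; arXiv:1604.08014.

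\bibitem[Lap-vFr]{LvF} M.~L. Lapidus and M. van Frankenhuijsen, \emph{Fractal Geometry, Complex Dimensions and Zeta Functions}, second edition, Springer, 2013.

\bibitem[LaxPh]{LaxPh} P.~D. Lax and R.~S. Phillips, \emph{The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces}, J. Funct. Anal. \textbf{46} (1982), 280--350.

\bibitem[LeeOh]{LeeOh} M. Lee and H. Oh, \emph{Effective circle count for Apollonian packings and closed horospheres}, Geom. Funct. Anal. \textbf{23} (2013), 580--621.

\bibitem[MaMe]{MaMe} R. Mazzeo and R.~B. Melrose, \emph{Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature}, J. Funct. Anal. \textbf{75} (1987), 260--310.

\bibitem[Nau]{Nau} F. Naud, \emph{Expanding maps on Cantor sets and analytic continuation of zeta functions}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 116--153.

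\bibitem[NeSt]{NeSt} E. Nelson and W.~F. Stinespring, \emph{Representation of elliptic operators in an enveloping algebra}, Amer. J. Math. \textbf{81} (1959), 547--560.

\bibitem[OhWi]{OhWi} H. Oh and D. Winter, \emph{Prime number theorems and holonomies for hyperbolic rational maps}, Invent. Math. \textbf{208} (2017), 401--440.

\bibitem[ParPol]{ParPol} W. Parry and M. Pollicott, \emph{Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque \textbf{187--188} (1990).

\bibitem[Pat]{Pat} S.~J. Patterson, \emph{On a lattice-point problem in hyperbolic space and related questions in spectral theory}, Ark. Mat. \textbf{26} (1988), 167--172.

\bibitem[Rue1]{Rue1} D. Ruelle, \emph{Repellers for real analytic maps}, Ergodic Theory Dynam. Systems \textbf{2} (1982), 99--107.

\bibitem[Rue2]{Rue2} D. Ruelle, \emph{The thermodynamic formalism for expanding maps}, Comm. Math. Phys. \textbf{125} (1989), 239--262.

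\bibitem[StUr]{StUr} B. Stratmann and M. Urba\'nski, \emph{The box-counting dimension for geometrically finite Kleinian groups}, Fund. Math. \textbf{149} (1996), 83--93.

\bibitem[Sul1]{Sul1} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. \textbf{153} (1984), 259--277.

\bibitem[Sul2]{Sul2} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. \textbf{25} (1987), 327--351.

\bibitem[Zag]{Zag} D. Zagier, \emph{Eisenstein series and the Riemann zeta-function}, in: Automorphic Forms, Representation Theory and Arithmetic (Bombay, 1979), Springer, 1981, pp.~275--301.

\end{thebibliography}

\end{document}
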